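# A Sharp Threshold for Dynamical Matching and the Classification of Trajectories in a Caldera with Three or More Degrees of Freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Caldera potential energy surface coupled to any number of bath modes. In an explicit energy interval we find the exact coupling at which dynamical matching can be lost. On one side of this threshold, every trajectory that enters over an upper saddle leaves over the opposite lower saddle, for all bath frequencies. On the other side, a single slow mode returns an open set of trajectories to the reactants. For a class of baths that contains the three dimensional model of Katsanikas and Wiggins, we also classify all trajectories that meet the entrance channel and construct a dividing surface that is never recrossed. The normally hyperbolic invariant manifold of the upper saddle has no homoclinic orbits, and all four known types of trajectories already occur in two dimensions. The proofs are analytical.

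**Keywords:** Caldera potential, Dynamical matching, Dividing surfaces, Chemical reaction dynamics.

## I. Introduction

In many organic reactions, the direction in which an intermediate is formed decides which product it gives. Carpenter called this dynamical matching [1,2]. Its standard model is the Caldera potential energy surface (PES), a well surrounded by two upper index-1 saddles (reactants) and two lower ones (products). Numerical studies of the two dimensional (2D) Caldera have found two kinds of behavior:

1. At moderate energies, the sampled trajectories that enter over an upper saddle all leave over the opposite lower saddle [3,4].
2. Matching is lost at high energy [3], after stretching the potential [5,6], or after a bifurcation of its critical points [7].

Katsanikas and Wiggins [8] added a bath mode with potential $(c_4+c_5y)z^2$. They followed about 21,000 trajectories from a generalized periodic orbit dividing surface at energy $E=28$, and found that all the reactive ones were matched. They distinguished four types of trajectories. They argued that two of these require the third dimension and come from homoclinic intersections of the invariant manifolds of normally hyperbolic invariant manifolds (NHIMs). Later work developed the construction [9] and varied the radius of the sampled surface [10].

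Sampling cannot exclude a thin set of unmatched trajectories. Indeed, Collins et al. [3] expected such a set near the NHIM at the somewhat higher energy that they sampled. We know of no earlier proof of matching in the presence of a bath, and of no criterion for its failure.

In this paper we obtain both. For the usual Caldera parameters and $27.0123<E\le 28.48$, the threshold is

$$\frac{c_5}{c_4}=-\frac{3}{E-125/6},$$

which equals $-18/43$ at $E=28$. We also prove that the four types of [8] account for almost every trajectory in the entrance channel, and we correct the explanation given for them.

Section II introduces the model. Section III states the results, constructs the dividing surface (III A), proves the threshold (III B) and classifies the trajectories (III C). Section IV contains the conclusions.

## II. Model

We take unit masses and the PES

$$V=c_1(x^2+y^2)+c_2y-c_3(x^4+y^4-6x^2y^2)+\sum_{j=1}^N(c_{4,j}+c_{5,j}y)z_j^2,$$

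with $c_1,c_2,c_{4,j}>0$ and $c_3<0$. The model of [8] has $N=1$ and $(c_1,\dots,c_5)=(5,3,-0.3,0.2,0.03)$. Its upper saddles have energy $E_s\approx27.0123$. By the symmetry $x\to-x$, it suffices to treat the upper right saddle.

Put $a^2=c_1/(4|c_3|)$ and $E_0=c_1a^2$. We measure energy in units of $E_0$ and time in units of $c_1^{-1/2}$, and set

$$x=a(s-w),\qquad y=aq,\qquad q=s+w,\qquad z_j=\sqrt2\,a\,\zeta_j .$$

Thus $s$ runs along the diagonal and $w$ across it. The remaining parameters are

$$\gamma=\frac{c_2a}{E_0},\qquad Y=\frac{E-E_0}{c_2a},\qquad \omega_j^2=\frac{2c_{4,j}}{c_1},\qquad \kappa_j=\frac{a\,c_{5,j}}{c_{4,j}} .$$

In [8], $E_0=125/6$, $\gamma\approx0.294$, $\omega\approx0.283$ and $\kappa\approx0.306$. There the range $E_s<E\le28.48$ lies within $1<Y\le5/4$. **We assume $0<\gamma\le3/10$ throughout.**

With $\rho^2=s^2+w^2$, the scaled 2D potential is $V_0+\gamma q$, where

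$$V_0=2\rho^2-s^4-w^4+6s^2w^2=2\rho^2+\rho^4-2(s-w)^2q^2 .$$

We define longitudinal, transverse and bath energies by

$$\ell=\dot s^2-(1-s^2)^2,\qquad T=\dot w^2+(2+6s^2-w^2)w^2,\qquad B=|\dot\zeta|^2+\sum_j\omega_j^2(1+\kappa_jq)\zeta_j^2 ,$$

and put $h=\ell+T$. Conservation of energy reads

$$h+B=\gamma(Y-q).\tag{1}$$

The bath acts on the Caldera only through the tilt $c=\gamma+\sum_j\kappa_j\omega_j^2\zeta_j^2$. The equations of motion are

$$\ddot s=2s(s^2-1-3w^2)-\frac c2,\qquad \ddot w=-(2+6s^2)w+2w^3-\frac c2,\qquad \ddot\zeta_j=-\omega_j^2(1+\kappa_jq)\zeta_j .\tag{2}$$

Equations (1) and (2) give

$$\dot\ell=-\dot s\,(c+12sw^2),\qquad \dot T=12s\dot sw^2-c\dot w,\qquad \dot h=-c\dot q,\tag{3}$$

$$c\,(Y-q)=h+|\dot\zeta|^2+\sum_j\omega_j^2(1+\kappa_jY)\zeta_j^2,\tag{4}$$

and the Lagrange–Jacobi identity

$$\frac{d^2\rho^2}{dt^2}=6(\dot s^2+\dot w^2)+\varphi+4B-(c-\gamma)q,\qquad \varphi=4(\rho^2-1)-\gamma(4Y-3q).\tag{5}$$

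The *entrance channel* is $\mathcal C=\{s\ge1,\ |w|<s\}$. Its *neck* $\mathcal N$ is the part with $s\le s_1=\sqrt5/2$, and contains the upper right saddle. The lower left saddle is near $(s,w)=(-1,0)$.

A trajectory *enters* if it crosses the *gate* $\{s=1,\ |w|\le1,\ q<Y\}$ with $\dot s<0$. By (1), the condition $q<Y$ is automatic if all $\kappa_j\ge-1/2$. In general it only discards points on the potential wall where the bath energy is negative.

An entering trajectory is *matched* if it reaches $s=-5/4$, beyond the opposite lower saddle, with $\dot s<0$ and $|w|<0.3$ all the way.

## III. Results

**Theorem 1 (threshold).** *Let $Y>1$.*

*(a) If $Y\le5/4$ and $-1/Y\le\kappa_j\le5/8$ for all $j$, then every entering trajectory is matched. The number of modes and their frequencies are arbitrary.*

*(b) If $\kappa_1<-1/Y$, then for all sufficiently small $\omega_1>0$ a nonempty open set of entering trajectories returns through the gate without reaching $s=-5/4$.*

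In the original variables, $\kappa_j\ge-1/Y$ means

$$\frac{c_{5,j}}{c_{4,j}}\ge-\frac{c_2}{E-c_1^2/(4|c_3|)} .$$

For a trajectory through a point of $\mathcal C$, the four types of [8] are as follows.

| Type | Backward in time | Forward in time |
|---|---|---|
| First | crosses the caldera | crosses the caldera |
| Second | escapes in $\mathcal C$ | escapes in $\mathcal C$ |
| Third | escapes in $\mathcal C$ | crosses the caldera |
| Fourth | crosses the caldera | escapes in $\mathcal C$ |

Here "crosses the caldera" means that the trajectory is matched, goes to infinity and never meets $\mathcal C$ again.

**Theorem 2 (classification).** *Let $E>E_s$, $1<Y\le5/4$ and $N\ge0$. Suppose that $0\le\kappa_j\le5/16$ and $1/4\le\omega_j\le2$ for all $j$, as in [8].*

*(a) The bounded trajectories that meet $\mathcal C$ form a $C^1$ NHIM $K_E$, homeomorphic to $S^{2N+1}$. It has no homoclinic orbits and no connections to other bounded invariant sets.*

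*(b) Every trajectory that meets $\mathcal C$ is of one of the four types, unless it lies on the stable or unstable manifold of $K_E$. These manifolds have measure zero. Each type forms a nonempty open set, also when $N=0$.*

*(c) There is a $C^1$ dividing surface containing $K_E$ that every trajectory of the third or fourth type crosses exactly once. Trajectories of the first and second types never meet it.*

### A. The construction of the NHIM and of the dividing surface

We assume the hypotheses of Theorem 2 and apply the Lyapunov–Perron method [11] with explicit constants.

**1. Bounds in the neck.** Equation (1) can be written as

$$\dot s^2+T+\gamma w+B=\gamma(Y-s)+(s^2-1)^2\le0.3\left(\tfrac54-s\right)+(s^2-1)^2 .\tag{6}$$

The last expression is convex on $[1,s_1]$, so it is at most $0.103$ there. In $\mathcal N$ we have $T\ge7w^2$ and $B\ge|\omega\zeta|^2:=\sum_j\omega_j^2\zeta_j^2$. Hence $|w|<0.145$ and $|\omega\zeta|^2<0.11$.

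**2. A modified system.** Write (2) as

$$\ddot s=4.64s+n_s,\qquad \ddot w=-8.64w+n_w,\qquad \ddot\zeta_j=-\omega_j^2(1+\kappa_j)\zeta_j+n_j .$$

In the terms $n$, replace $s,w,\zeta$ by smooth truncations $\hat s,\hat w,\hat\zeta$. We choose them to equal the identity near the ranges of step 1 and to satisfy

$$0.99\le\hat s\le1.12,\qquad|\hat w|\le0.15,\qquad|\omega\hat\zeta|\le1/3 .$$

We also take them 1-Lipschitz (for $\zeta$, in the norm $|\omega\zeta|$), with $\hat s$ nondecreasing. The terms $n$ are now bounded, and the flow in the neck is unchanged at all energies with $Y\le5/4$.

For $\eta=(w,\dot w,\zeta,\dot\zeta)$, the linear part preserves

$$\|\eta\|^2=8.64w^2+\dot w^2+\sum_j\left[\omega_j^2(1+\kappa_j)\zeta_j^2+\dot\zeta_j^2\right].$$

On the truncated ranges we have $|6s^2-2-6w^2-4.64|\le0.9$, $|12sw|\le2.02$ and $|q-1|\le0.27$. Differences therefore satisfy

$$
\begin{aligned}
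|\delta n_s|&\le0.9|\delta s|+2.02|\delta w|+0.105|\omega\delta\zeta|,\\
|\delta n_w|&\le2.02|\delta s|+0.9|\delta w|+0.105|\omega\delta\zeta|,\\
|(\delta n_j)_j|&\le0.21(|\delta s|+|\delta w|)+0.17|\omega\delta\zeta| .
\end{aligned}
$$

Writing $n_\eta$ for the forcing of $\eta$, we obtain

$$|\delta n_s|\le0.9|\delta s|+0.7\|\delta\eta\|,\qquad\|\delta n_\eta\|\le2.04|\delta s|+0.39\|\delta\eta\| .\tag{7}$$

**3. Solutions with bounded $s$.** Fix $\eta(0)$. We solve for $\eta$ by variation of constants, and for $s$ with the Green function $-e^{-\lambda|t-\tau|}/(2\lambda)$, where $\lambda^2=4.64$. The fixed points of the resulting integral operator are exactly the solutions with $s$ bounded on $\mathbb R$.

The two integrations have norms at most $1$ and $1/3.64$, respectively, for the weight $\cosh t$. In the norm $\sup_t\max(|s|,\|\eta\|/3.6)/\cosh t$, the estimates (7) thus give the Lipschitz constant

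$$\max\left(\frac{0.9+0.7\cdot3.6}{3.64},\ \frac{2.04+0.39\cdot3.6}{3.6}\right)<0.96 .\tag{8}$$

So there is a unique fixed point. Such a fixed point is $C^1$ in the data when the nonlinearity is $C^1$ with bounded derivative and the contraction holds for an interval of exponential weights [11]. Here it holds for $\cosh\nu t$ with $\nu$ near 1.

The same proof works on $t\ge0$ with $s(0)$ also prescribed, since the Dirichlet Green function is smaller in modulus. Thus $s$ is bounded in the future exactly on a $C^1$ graph $\dot s=\Phi_+(s,\eta)$. By time reversal, it is bounded in the past exactly on a graph $\dot s=\Phi_-(s,\eta)$. These graphs intersect in the invariant $C^1$ manifold

$$K=\{s=k(\eta),\ \dot s=\Phi_+(k(\eta),\eta)\}.$$

**4. The exits from the neck.** The modified equation for $s$ is

$$\ddot s=4.64(s-\hat s)+2\hat s(\hat s^2-1-3\hat w^2)-\hat c/2,\qquad\gamma\le\hat c<0.34 .$$

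Hence $\ddot s\le-\gamma/2$ for $s\le1$, and $\ddot s>0.2$ for $s\ge s_1$. In particular, $1<k<s_1$. Moreover, a forward solution with unbounded $s$ has $s\to-\infty$ or $s\to+\infty$, and both conditions are open. Each therefore holds on one whole side of the graph of $\Phi_+$.

It follows that a true trajectory in $\mathcal N$ leaves through $s=1$ if $\dot s<\Phi_+$, leaves through $s=s_1$ if $\dot s>\Phi_+$, and stays forever if $\dot s=\Phi_+$. It arrived through $s=1$ if $\dot s>\Phi_-$, and through $s=s_1$ if $\dot s<\Phi_-$. The trajectories of energy $E$ that stay in $\mathcal N$ for all time form a compact set $K_E\subset K$.

**5. Normal hyperbolicity and topology.** We use Perron's criterion [12]: a linear system with bounded continuous coefficients has an exponential dichotomy on $\mathbb R$ if every bounded continuous forcing has a unique bounded solution.

The bound (8) also holds for the variational equation with the weights $e^{\pm t}$, when $\eta$ is integrated from $\mp\infty$. It continues to hold as $n$ is scaled to zero, so the ranks of the dichotomies are those of the linear part. There is therefore one direction that expands faster than $e^t$, one that contracts faster than $e^{-t}$, and a complement with rates in $(-1,1)$. Tangent vectors to $K$ grow at most like $\cosh t$ by step 3, so this complement is $TK$. This proves normal hyperbolicity.

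These rates and the invariance of the symplectic form show that both hyperbolic directions are skew-orthogonal to $TK$. Hence $K$ is symplectic where the flow is unmodified. The Hamiltonian vector field is tangent to $K$, so every critical point of the energy restricted to $K$ is an equilibrium.

Equilibria in $\mathcal N$ have $\zeta=0$. On the rectangle $[1,s_1]\times[-0.15,0.15]$, the potential is strictly concave in $s$ and strictly convex in $w$, so the saddle is the only one. Thus the energy has a single critical point, its minimum, on the compact set $\bigcup_{E'\le E}K_{E'}$. All the level sets above the minimum are homeomorphic to those near the saddle, which are $(2N+1)$-spheres.

**6. The dividing surface.** As in [13,14], we span the NHIM by a surface. Let $\mathcal D$ be the set $s=k(\eta)$ in the part of the energy surface over $\mathcal N$. Since $\dot\eta$ does not depend on $\dot s$, the invariance of $K$ gives, on $\mathcal D$,

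$$\frac d{dt}\big(s-k(\eta)\big)=\dot s-\Phi_+=\dot s-\Phi_- .$$

By step 4, a trajectory that meets $\mathcal D\setminus K_E$ passes from one end of the neck to the other, and it crosses $\mathcal D$ transversally in that same direction. Since $1<k<s_1$, each such passage contains exactly one crossing.

### B. Dynamical matching

If all $\kappa_j\ge-1/Y$, then (4) gives $c(Y-q)\ge h$. This restricts how far the bath can reduce the tilt. We show that this bound and $B\ge0$ suffice for matching, whatever the time dependence of $c$. Define

$$u=\frac h{5/4-q},\qquad\sigma=\max(0,-s),\qquad\psi=\frac14+\frac95\sigma^2,\qquad Z=\psi+\frac u{15},$$

and the barrier function

$$G=T+uw-uZ .$$

**Lemma.** *Let $(s,w)$ solve the first two equations of (2) on $[0,t_1)$, with any continuous $c(t)$. Suppose that on this interval $s$ is bounded, $q<5/4$, $0<u\le0.3$ and $c\ge u$. Suppose that at $t=0$*

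$$0<s\le1,\qquad\dot s<0,\qquad\ell>0,\qquad w^2<0.3u,\qquad G<0.\tag{9}$$

*Then $w^2<0.3u$ on $[0,t_1)$, and $-\dot s$ and $h$ have positive lower bounds there.*

*Proof.* Put

$$R=-\dot s,\qquad P=(1-s^2)^2,\qquad L=1-s-1.8\sigma^2,\qquad\Lambda=L-\frac u{15},\qquad M=L-\frac{2u}{15}.$$

The definitions give

$$\ell=u\Lambda-G,\qquad R^2=P+u\Lambda-G.\tag{10}$$

Consider the maximal initial interval on which $R>0$, $w^2<0.3u$ and $G<0$. We show that none of these inequalities can become an equality before $t_1$.

*Width.* If $w^2=0.3u$, then

$$\frac{T+uw}u\ge0.6+1.8s^2-0.09u-\sqrt{0.3u}\ge0.273+1.8s^2>Z,$$

which contradicts $G\le0$.

*Speed.* While $s\ge0$, $\ell$ increases by (3), so $R^2\ge\ell(0)$. For $-1\le s\le0$ we have $\Lambda\ge0.18$. For $\sigma=1+d$ with $d\ge0$ we have $L=0.2-2.6d-1.8d^2$, and

$$P/u+\Lambda\ge0.18-2.6d+11.5d^2+13d^3+3d^4>0.\tag{11}$$

Hence $R^2>-G\ge0$ for all $s\le0$.

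*An algebraic inequality.* We claim that

$$M^2\le ZR^2/u\qquad\text{if } s\le0\text{ or }\Lambda>0.\tag{12}$$

For $\sigma=1+d$ with $d\ge0$, we have $Z\ge2.05$ and

$$M^2\le0.04-0.832d+(2.6d+1.8d^2)^2 .$$

By (10) and (11), $ZR^2/u-M^2\ge0.329-4.5d+16.8d^2$. This quadratic has negative discriminant, so it is positive.

In the remaining cases $\Lambda>0$, so $M^2=L^2-4u\Lambda/15\le L^2$. Also $Z/u\ge0.9+6\sigma^2$. It therefore suffices to show that

$$\Delta:=(0.9+6\sigma^2)P+\psi\Lambda-L^2\ge0 .$$

We use $\Lambda\ge L-0.02$ and split into five ranges.

- For $0.1\le s\le1$, we have $0.9P=0.9(1+s)^2L^2\ge L^2$.
- For $0\le s\le0.1$, we have $\Delta\ge0.22-0.1L^2>0$.
- For $-1/2\le s\le0$, expansion gives
$$\Delta\ge0.145-1.75\sigma+(8.114+5.4\sigma-17.58\sigma^2)\sigma^2\ge0.145-1.75\sigma+6.4\sigma^2>0 .$$
- For $1/2\le\sigma\le2/3$, we have $L\le1.05$, $\psi\le1.05$ and $L-\psi\le0.35$. Hence $\Delta\ge2.4(5/9)^2-1.05\cdot0.35-0.021>0$.
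- For $2/3\le\sigma\le1$, we have $L\le0.9\psi$ and $\Lambda\ge0.9L$, so $\psi\Lambda\ge L^2$.

This proves (12).

*The barrier.* By (3), $\dot u=-(c-u)\dot q/(5/4-q)$, and then

$$\dot G=\big(12sw^2-u\psi'(s)\big)\dot s-\frac{c-u}{5/4-q}\left[M\dot w+R\Big(Z+\frac u{15}-w\Big)\right].\tag{13}$$

The first term is nonpositive: $\psi'=0$ for $s\ge0$, while $\psi'=3.6s$ and $12w^2\le3.6u$ for $s<0$. For the bracket we use

$$\frac{|M\dot w|}R\le\frac{\dot w^2}{2u}+\frac{uM^2}{2R^2},\qquad\frac w2\le\frac{15w^2}{16u}+\frac u{15},\qquad\dot w^2+\frac{15}8w^2\le T .$$

Together with $G\le0$ and (12), these give

$$\frac{|M\dot w|}R+w\le\frac{T+uw}{2u}+\frac Z2+\frac u{15}\le Z+\frac u{15}.$$

So the bracket in (13) is nonnegative, and $\dot G\le0$ whenever $s\le0$ or $\Lambda>0$.

At a first zero of $G$, either $s<0$, or $u\Lambda=\ell>0$ by (10). In both cases $G$ was nonincreasing just before, which is impossible. The three inequalities therefore persist up to $t_1$.

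*Lower bounds.* While $s\ge0$, both $R^2$ and $h$ are at least $\ell(0)$. Afterwards $G\le-g$, where $-g<0$ is its value at $s=0$. Then $R^2\ge g$, $u\ge g/(\psi+0.32)$ and $h\ge0.95u$. ∎

**Proposition.** *Let $1\le Y\le5/4$, $D\ge1$ and $-1/Y\le\kappa_j\le1/(D+0.3)$. Every entering trajectory reaches $s=-D$ in finite time, with $\dot s<0$, $G<0$ and $w^2<0.3u\le0.09$ on the way. If all $\kappa_j\ge0$, the same holds for $t>0$ for a trajectory that starts at $s=1$, $|w|\le1$ with $\dot s=0$.*

*Proof.* Suppose that $h>0$ and $-D-0.3<q<Y$. Then $B\ge0$, so (1) gives $u\le0.3$, and (4) gives $c\ge h/(Y-q)\ge u$.

At entry, $\ell=\dot s^2>0$ and $G=-\ell-u^2/15<0$. Also $7w^2\le T<h\le1.25u$. Thus (9) holds.

Apply the Lemma up to the first time at which $h=0$, $q=Y$, $q=-D-0.3$ or $s=-D$. The lower bound on the speed makes this time finite. The Lemma excludes $h=0$, and (4) then excludes $q=Y$. Since $|w|\le0.3$, the third event cannot precede the fourth.

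Now suppose that all $\kappa_j\ge0$ and $\dot s(0)=0$. Then $c\ge\gamma$ and $\ddot s(0)<0$. For small $t>0$, (3) gives $\ell\ge\gamma(1-s)>0$, and (1) gives $q<Y$ and $u\le\gamma$. Hence $G=u\Lambda-\ell<0$ and $6w^2\le T<h\le1.3u$. So (9) holds at such a time, and we conclude as before. ∎

*Proof of Theorem 1.* Part (a) is the Proposition with $D=5/4$.

For (b), leave all modes except the first at rest. Put $\mu=-\kappa_1>1/Y$, $\xi=\omega_1\zeta_1$ and $p=\dot\zeta_1$. The bath equations become

$$\dot\xi=\omega_1p,\qquad\dot p=-\omega_1(1-\mu q)\xi,\qquad c=\gamma-\mu\xi^2,$$

and they extend smoothly to $\omega_1=0$. For small $\delta>0$, start at $(s,w)=(-1,0)$ with $\dot s=\dot w=0$ and

$$\xi^2=\frac{\gamma+\delta}\mu,\qquad p^2=\gamma\Big(Y-\frac1\mu\Big)-\delta\,\frac{1+\mu}\mu>0 .$$

These data satisfy (1) for every $\omega_1$.

When $\omega_1=0$ we have $c\equiv-\delta$, so the tilt is reversed. Then $(-s,-w)$ solves the system without bath, with $\gamma=\delta$ and $Y=1$, starting from rest at $(1,0)$. By the Proposition, $s$ increases from $-1$ to $5/4$, with $w^2\le0.3\delta$. For small $\delta$ it crosses $s=1$ transversally with $|w|<\min(1,Y-1)$, that is, within the gate.

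This solution is even in time. It therefore enters through the gate, turns at $s=-1$, and leaves through the gate. By continuous dependence on a finite time interval, the same behavior occurs for small $\omega_1>0$ and for all nearby data on the energy surface. ∎

### C. The four types of trajectories

Under the hypotheses of Theorem 2, we first show that a trajectory that leaves the neck never returns to it.

**1. Exit through $s=s_1$.** Consider the part of $\mathcal C$ with $s\ge s_1$. If $q^2\le1/2$ there, then $V_0\ge\rho^4\ge25/16$, which exceeds the energy $1+\gamma Y\le11/8$. So $q>1/\sqrt2$ and $\varphi>0.13$. Since $B\ge(c-\gamma)q\ge0$, equation (5) gives $d^2\rho^2/dt^2>0.13$. A trajectory that stays in this region therefore escapes.

Suppose that an excursion into this region began and ended at $s=s_1$. By convexity, $\rho^2<5/4+0.15^2$ throughout it. Then $|w|<0.15$ and, by (6), $B<0.12$ and $c<0.34$. Equation (2) now gives $\ddot s>0$ during the whole excursion, which is impossible.

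**2. Exit through $s=1$.** The Proposition applies with $D=2.9$. The bath can become unstable further on, so we replace $\rho^2$ by $I=\rho^2+\frac32|\zeta|^2$. The weight $3/2$ cancels the coupling terms in (5):

$$\ddot I=6(\dot s^2+\dot w^2)+7|\dot\zeta|^2+|\omega\zeta|^2+\varphi .$$

For $\rho^2\ge2$ we have $\varphi\ge4\rho^2-5.5-0.9\sqrt2\rho>0$, and so $\ddot I\ge6\dot s^2$. For $q\ge-2$ we have $B\ge|\dot\zeta|^2+\frac3{128}|\zeta|^2$, and so $3|\zeta\cdot\dot\zeta|\le10B$.

For $1.5\le\sigma\le2.9$, equation (10) gives

$$R^2\ge P+0.3(L-0.02)\ge(\sigma^2-1.3)^2 .$$

At $\sigma=1.5$, the inequality $G<0$ gives $|\dot w|<1.2$, so $\rho$ is increasing. Also $B\le0.915$ by (1), and therefore $\dot I\ge-9.15$. At $\sigma=2.9$ it follows that

$$\dot I\ge-9.15+6\int_{1.5}^{2.9}(\sigma^2-1.3)\,d\sigma>21 .$$

At a first return to $\rho^2=2$ we would have $V_0\ge0$ and $|q|\le2$, so $B<2$ and $\dot I<20$. This contradicts the convexity of $I$. Hence $\rho^2>2$ from then on, and $I\to\infty$. Points with $q=0$ and $\rho^2>2$ are energetically forbidden, so the trajectory never meets $\mathcal C$ again.

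*Proof of Theorem 2.* By Section III A and the two cases above, a trajectory through $\mathcal C$ has three possible fates in each direction of time. It escapes in $\mathcal C$, or it crosses the caldera, or it stays in $\mathcal N$ and converges to $K_E$. It visits $\mathcal N$ during at most one time interval. A trajectory that is bounded in both directions therefore lies in $K_E$. With step 5 this proves (a), and with step 6 it proves (c).

For (b), the points of the energy surface whose forward trajectories stay in $\mathcal N$ form a compact set. Its images under the flow decrease to $K_E$. By Liouville's theorem it has the same measure as $K_E$, namely zero. The stable manifold is a countable union of its preimages, and the unstable manifold is the time reverse of the stable one.

The four types are open, since each of the two escaping fates is an open condition. It remains to give an example of each, and we do so with $\zeta=\dot\zeta=0$.

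On the line $s=1$ the potential takes values below the energy, because $Y>1$. The same holds on $s=s_1$, by $E>E_s$ and concavity in $s$. Each line therefore has a point in $\mathcal N$ where the potential equals the energy. A trajectory released from rest at such a point is even in time. It is of the first type if $s=1$, and of the second type if $s=s_1$.

Finally, start at the saddle with all the excess energy in $\dot s$. By step 6, the two signs of $\dot s$ give the third and fourth types. ∎

## IV. Conclusions

We proved dynamical matching for every entering trajectory of the Caldera coupled to any number of bath modes, and found the exact coupling at which it can fail. The mechanism of failure is that a slow mode reverses the tilt of the surface, so that the lower saddle becomes the higher one. No bifurcation of the Caldera's five critical points is involved. At $E=28$ they keep their positions, energies and indices as $c_5/c_4$ passes through $-18/43$.

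For the model of [8], our results confirm the observed matching and the list of four types, but they change the interpretation. The second type cannot come from homoclinic intersections of the manifolds of the upper NHIM, because there are none. The first and second types also occur in two dimensions. They are the non-transit orbits of Conley's description of a saddle [15], and their presence in a sample shows that the sampled surface is not a dividing surface free of recrossing.

Several questions remain open. The bounds $Y\le5/4$ and $\kappa_j\le5/8$ come from the method, and we do not claim that they are optimal. The threshold is sharp over all frequencies, so matching may persist beyond it at a particular frequency. We have not classified the trajectories that turn back before reaching the gate, nor decided whether the lower NHIMs have homoclinic orbits.
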